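\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\rO}{\mathrm{O}}

\title{A Short Proof of Identification in\\ Non-Independent Components Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mesters and Zwiernik showed that the matrix $A$ in $AY=\varepsilon$ is identified up to the order and signs of its rows when one moment or cumulant tensor of $\varepsilon$ is diagonal or reflectionally invariant and meets an explicit genericity condition. We prove both results, for all orders and dimensions and under the original conditions, by a single argument: the tensor is contracted to a diagonal matrix with distinct entries. The proof uses no induction, associated polynomials, symmetry groups or generic choices.

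\medskip
\noindent\emph{MSC:} 15A69, 62H99.\\
\emph{Keywords:} independent component analysis, identifiability, cumulants, tensor contraction.
\end{abstract}

\section{Introduction}

Let $Y\in\R^d$ be an observed random vector with
\begin{equation}\label{eq:model}
AY=\varepsilon,\qquad \E\varepsilon=0,\qquad {\rm var}(\varepsilon)=I_d,
\end{equation}
where $A$ is an unknown invertible matrix and $\varepsilon$ is latent. Second moments determine $A$ only up to an orthogonal factor. In independent component analysis (ICA) this factor is reduced to a signed permutation by assuming independent components, no two of them Gaussian \citep{C94}.

\citet{MZ24} reach the same conclusion from the zero pattern of one moment or cumulant tensor of $\varepsilon$. They treat two patterns: diagonal tensors (their Theorems 5.3 and 5.5) and reflectionally invariant tensors (their Theorems 5.10 and 5.14). The second covers errors with a common variance and multiple scaled elliptical errors, and it has the longer proof. There the pattern is first recast as sign invariance of a polynomial. The stabilizer of the tensor is then computed by induction on the order. Finally, the candidate orthogonal matrix is constrained through the way it conjugates coordinate reflections.

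In this paper we derive both results from one short lemma. Contracting a tensor $T$ of order $r$ with a tensor $W$ of order $r-2$ gives a matrix, and rotating both tensors conjugates this matrix. It is therefore enough to write down a $W$ for which the matrix is diagonal before and after the rotation, with distinct diagonal entries. For diagonal $T$ we take a diagonal $W$. For reflectionally invariant $T$ we take a tensor power of the identity matrix. The genericity condition of Mesters and Zwiernik then says exactly that the diagonal entries are distinct.

Reducing a tensor problem to a matrix problem by contraction is an old idea. In order four, our matrices are the cumulant matrices of \citet{CS93}. Contraction with the identity is the basis of the FOBI method of \citet{Ca89}; see also \citet{MTNO15} and, for general pairs of scatter matrices, \citet{TCDO09}. The same contraction locates the symmetry planes of an elastic material \citep{CM87}. For diagonal tensors, contraction with generic vectors goes back to Jennrich's method; see \citet{LRA93} and \citet{K15}. \citet{J25} uses it to remove the covariance restriction in \eqref{eq:model} when no diagonal entry vanishes. Mesters and Zwiernik themselves use a Hessian in the diagonal case, and a partial trace in the inductive step of their Lemma 5.13, where it is applied to matrices that fix $T$.

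Our contribution is to apply the full contraction directly to the rotated tensor. In the reflectionally invariant case this removes all three stages described above, in every even order. In the diagonal case, where short proofs were already available, the gain is smaller: an explicit $W$ replaces the polynomial identity or generic vector, and no separate argument is needed. Other zero patterns are studied by \citet{GS24} and \citet{RSZ25a,RSZ25b}; we neither use nor reprove their results.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:lemma} proves the lemma. The identification theorems are in Section~\ref{sec:main}, followed by two by-products of the argument.

\section{Tensor notation}\label{sec:notation}

Throughout, $d\geq2$ and indices run over $\{1,\ldots,d\}$. We write $S^r(\R^d)$ for the real symmetric tensors of order $r$, $\rO(d)$ for the orthogonal matrices and $\SP(d)$ for the signed permutation matrices. A $d\times d$ matrix $Q$ acts on a tensor $T$ of order $r$, symmetric or not, by
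\[
(Q\bullet T)_{i_1\cdots i_r}=\sum_{a_1,\ldots,a_r}Q_{i_1a_1}\cdots Q_{i_ra_r}T_{a_1\cdots a_r}.
\]
Tensors of order zero are scalars, on which the action is trivial. If $\E\|X\|^r<\infty$, then $h_r(X)$ stands for either the moment tensor or the cumulant tensor of $X$ of order $r$. Both are multilinear, that is, $h_r(QX)=Q\bullet h_r(X)$.

For $T\in S^r(\R^d)$ and a tensor $W$ of order $r-2$, the \emph{contraction} $T[W]$ is the $d\times d$ matrix
\[
T[W]_{jk}=\sum_{\bs i}T_{\bs i jk}W_{\bs i},\qquad \bs i=(i_1,\ldots,i_{r-2}).
\]

\section{Identification through a contraction}\label{sec:lemma}

Given a set of restrictions $\cV\subseteq S^r(\R^d)$ and $T\in\cV$, put
\[
\cG_T(\cV)=\{Q\in\rO(d):\;Q\bullet T\in\cV\}.
\]
As in \citet{MZ24}, this set describes what remains undetermined in \eqref{eq:model}. Indeed, let $T=h_r(\varepsilon)$, take another candidate $\widetilde A$, and write $Q=\widetilde AA^{-1}$, so that $\widetilde AY=Q\varepsilon$. This vector has variance $QQ'$ and tensor $Q\bullet T$. Hence
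\begin{equation}\label{eq:reduction}
{\rm var}(\widetilde AY)=I_d\ \text{ and }\ h_r(\widetilde AY)\in\cV
\quad\Longleftrightarrow\quad \widetilde AA^{-1}\in\cG_T(\cV).
\end{equation}
The following lemma is our only tool for computing $\cG_T(\cV)$.

\begin{lem}\label{lem:main}
Let $Q\in\rO(d)$. If $\Lambda=T[W]$ is diagonal with distinct diagonal entries and $\Gamma=(Q\bullet T)[Q\bullet W]$ is diagonal, then $Q\in\SP(d)$.
\end{lem}

\begin{proof}
Expand $\Gamma_{jk}$ and sum over each contracted index using $\sum_iQ_{ia}Q_{ib}=\delta_{ab}$. What remains is $\sum_{\bs a,p,q}Q_{jp}Q_{kq}T_{\bs apq}W_{\bs a}$, so
\begin{equation}\label{eq:conj}
(Q\bullet T)[Q\bullet W]=Q\,T[W]\,Q'.
\end{equation}
Thus $\Gamma Q=Q\Lambda$, or $(\Gamma_{ii}-\Lambda_{jj})Q_{ij}=0$ for all $i,j$. The $\Lambda_{jj}$ are distinct, so each row of $Q$ has at most one non-zero entry. An orthogonal matrix with this property is a signed permutation.
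\end{proof}

\section{Recovery up to sign and permutation}\label{sec:main}

A signed permutation acts on a tensor by relabeling the index values and changing the signs of some entries. This preserves both zero patterns below, so in each case $\SP(d)\subseteq\cG_T(\cV)$. Only the reverse inclusion needs proof.

\subsection{Diagonal tensors}

\begin{defn}
The space $\cV^{\rm diag}$ of \emph{diagonal} tensors consists of those $T\in S^r(\R^d)$ whose entries vanish except possibly when all $r$ indices agree.
\end{defn}

\begin{thm}[Mesters and Zwiernik]\label{th:diag}
Let $T\in\cV^{\rm diag}$. Assume that $r\geq3$ and at most one $T_{j\cdots j}$ is zero, or that $r=2$ and the $T_{jj}$ are distinct. Then $\cG_T(\cV^{\rm diag})=\SP(d)$.
\end{thm}

\begin{proof}
If $r=2$, take $W=1$. If $r\geq3$, take $W_{j\cdots j}=j/T_{j\cdots j}$ whenever $T_{j\cdots j}\neq0$, and let all other entries of $W$ be zero. Then $T[W]$ is ${\rm diag}(1,\ldots,d)$ with at most one entry replaced by zero. In both cases $T[W]$ is diagonal with distinct diagonal entries. If $Q\bullet T$ is diagonal, then $(Q\bullet T)_{\bs ijk}=0$ for $j\neq k$, so every contraction of $Q\bullet T$ is diagonal. Lemma~\ref{lem:main} gives $Q\in\SP(d)$.
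\end{proof}

\subsection{Reflectionally invariant tensors}

\begin{defn}
The space $\cV^{\rm refl}$ of \emph{reflectionally invariant} tensors consists of those $T\in S^r(\R^d)$ with $T_{i_1\cdots i_r}=0$ whenever some value occurs an odd number of times among $i_1,\ldots,i_r$.
\end{defn}

\begin{thm}[Mesters and Zwiernik]\label{th:refl}
Let $r=2l+2$ with $l\geq0$, and let $T\in\cV^{\rm refl}$. Assume that the $d$ numbers
\begin{equation}\label{eq:gen}
\lambda_j=\sum_{i_1,\ldots,i_l}T_{i_1i_1\cdots i_li_ljj},\qquad j=1,\ldots,d,
\end{equation}
are distinct. Then $\cG_T(\cV^{\rm refl})=\SP(d)$.
\end{thm}

\begin{proof}
Take $W=I_d^{\otimes l}$, so that $Q\bullet W=(QQ')^{\otimes l}=W$ for $Q\in\rO(d)$. For any $S\in\cV^{\rm refl}$ and $j\neq k$,
\[
S[W]_{jk}=\sum_{i_1,\ldots,i_l}S_{i_1i_1\cdots i_li_ljk}=0,
\]
because $j$ occurs an odd number of times in each term. Hence $T[W]={\rm diag}(\lambda_1,\ldots,\lambda_d)$, and $(Q\bullet T)[Q\bullet W]$ is diagonal whenever $Q\bullet T\in\cV^{\rm refl}$. Lemma~\ref{lem:main} gives $Q\in\SP(d)$.
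\end{proof}

By \eqref{eq:reduction}, the two theorems translate into the following statement about the model.

\begin{thm}[Mesters and Zwiernik]\label{th:model}
In model \eqref{eq:model}, let $h_r(\varepsilon)$ satisfy the hypotheses of Theorem~\ref{th:diag} or Theorem~\ref{th:refl}, and let $\cV$ be the corresponding space. Then a matrix $\widetilde A$ satisfies ${\rm var}(\widetilde AY)=I_d$ and $h_r(\widetilde AY)\in\cV$ if and only if it is obtained from $A$ by reordering rows and changing their signs.
\end{thm}

\subsection{Extensions}

The proofs are now complete. We record two further consequences of \eqref{eq:conj}.

\begin{rem}
The proof of Theorem~\ref{th:refl} uses only the $\binom d2$ linear equations stating that $S[I_d^{\otimes l}]$ is diagonal. The theorem therefore holds with $\cV^{\rm refl}$ replaced by the space that these equations define. The proof also shows how to compute $A$. With $\Sigma={\rm var}(Y)$ and $Z=\Sigma^{-1/2}Y$, the matrix $R=A\Sigma^{1/2}$ is orthogonal and $Z=R'\varepsilon$. By \eqref{eq:conj},
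\[
h_r(Z)[I_d^{\otimes l}]=R'\,{\rm diag}(\lambda_1,\ldots,\lambda_d)\,R,
\]
so the rows of $R$ are the unit eigenvectors of this matrix. For moments the matrix equals $\E(\|Z\|^{r-2}ZZ')$, and $r=4$ gives FOBI.
\end{rem}

The second consequence is that a rotation which nearly preserves the zero pattern is nearly a signed permutation. Norms and distances below are Frobenius. We use the theorem of \citet{B46} that every doubly stochastic matrix is a convex combination of permutation matrices, in the manner of \citet{HW53}.

\begin{prop}
Let $T$, $\cV$ and $W$ be as in the proof of Theorem~\ref{th:diag} or Theorem~\ref{th:refl}, and let $\delta>0$ be the smallest gap between diagonal entries of $T[W]$. For every $Q\in\rO(d)$,
\[
{\rm dist}(Q,\SP(d))\;\leq\;\frac{2\|W\|}{\delta}\,{\rm dist}(Q\bullet T,\cV).
\]
\end{prop}

\begin{proof}
Write $T[W]={\rm diag}(\lambda_1,\ldots,\lambda_d)$ and $N=Q\,T[W]\,Q'$, and let $\eta$ be the norm of the off-diagonal part of $N$. For $S\in\cV$, both proofs show that $S[Q\bullet W]$ is diagonal. By \eqref{eq:conj}, $N$ then agrees with $(Q\bullet T-S)[Q\bullet W]$ off the diagonal. Since $\|Q\bullet W\|=\|W\|$, the Cauchy--Schwarz inequality gives $\eta\leq\|W\|\,{\rm dist}(Q\bullet T,\cV)$.

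The matrix $B$ with entries $B_{ij}=Q_{ij}^2$ is doubly stochastic, and
\[
\eta^2=\sum_i\big((N^2)_{ii}-N_{ii}^2\big)=\frac12\sum_{i,j,k}B_{ij}B_{ik}(\lambda_j-\lambda_k)^2\geq\frac{\delta^2}{2}\big(d-\|B\|^2\big).
\]
By Birkhoff's theorem, $\|B\|^2=\langle B,B\rangle\leq\sum_iB_{i\sigma(i)}\leq\sum_i|Q_{i\sigma(i)}|$ for some permutation $\sigma$. Choose $P\in\SP(d)$ with $P_{i\sigma(i)}Q_{i\sigma(i)}=|Q_{i\sigma(i)}|$ for all $i$. Then
\[
\|Q-P\|^2=2d-2\sum_i|Q_{i\sigma(i)}|\leq2\big(d-\|B\|^2\big)\leq4\eta^2/\delta^2. \qedhere
\]
\end{proof}

\section{Conclusion}

Both identification theorems of \citet{MZ24} reduce to the fact that a diagonal matrix with distinct diagonal entries has only the coordinate axes as eigendirections. For a diagonal tensor every contraction is diagonal, so $W$ can be chosen to separate the eigenvalues. For a reflectionally invariant tensor we use a $W$ that no rotation changes, and the genericity condition \eqref{eq:gen} separates them.

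\end{document}
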